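\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{A Short Proof of the Most Informative Boolean Function Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Send a uniform point $X$ of $\{-1,1\}^n$ through a memoryless binary symmetric
channel with crossover probability $p$, and call the output $Y$. We give a
short proof that $I(g(X);Y)\le1-H_2(p)$ for every Boolean function $g$, as
conjectured by Courtade and Kumar and first proved in September 2026. We use
the induction of Kramer and Saglam and replace both of its technical
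components. Their comparison lemma is replaced by size-biasing a posterior
mean. Their two-parameter three-bit inequality is deduced from a single bound
on the tails of the entropy series. The proof is self-contained, treats all
noise levels and all biases at once, and needs no computer.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A uniformly random string $X\in\{-1,1\}^n$ is sent through a binary symmetric
channel and received as $Y$. Which one-bit summary of $X$ says the most about
$Y$? Courtade and Kumar \cite{CK} conjectured that one cannot improve on
reporting a single coordinate. This is now a theorem, and our purpose is to
give a proof that can be checked by hand in one sitting.

\begin{theorem}[Courtade--Kumar inequality]\label{thm:ck}
Fix $n\ge1$ and $p\in[0,1]$. Suppose that $X$ is uniform on $\{-1,1\}^n$ and
that $Y$ results from $X$ by independent sign flips of probability $p$. Then,
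for all $g:\{-1,1\}^n\to\{0,1\}$,
\[
 I(g(X);Y)\le1-H_2(p),
\]
where $H_2$ is the binary entropy and information is measured in bits. The
dictators $g(x)=(1\pm x_i)/2$ achieve equality.
\end{theorem}

\paragraph{Previous work.}
The strong data-processing inequality gives
$I(g(X);Y)\le(1-2p)^2H(g(X))$ \cite{AG,Erkip}. Samorodnitsky \cite{Sam}
obtained the sharp bound for $p$ near $1/2$, and Yu \cite{Yu} obtained it for
balanced functions on a large explicit range of $p$.

Several complete proofs appeared in 2026. Chen, Gohari, Javanmard, Lin,
Mirrokni, Nair, and Woodruff \cite{CGJLMNW} completed the
differential-equation program of \cite{CGN} by proving a four-moment Bellman
inequality with extensive interval arithmetic. Ky and Tran \cite{KT} and
Mahdavifar and Beirami \cite{MB} combined entropy production with spectral
estimates, treating several ranges of noise separately. Two manuscripts of
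OpenAI obtain the theorem from a contraction inequality for randomized bits
\cite{OAI1} and from a computer-assisted proof of the Hellinger conjecture
\cite{OAI2}. The simplest earlier proof known to us is that of Kramer and
Saglam \cite{KS}. They fix the noise and prove a stronger, mean-dependent
inequality by induction on $n$.

\paragraph{Approach and contributions.}
We follow the plan of Kramer and Saglam. The strengthened inequality
\eqref{eq:strong}, the choice of the coordinate to restrict, the combination
of two lower bounds in the induction step, and the statement of the final
scalar inequality (their \emph{three-bit lemma}) are all theirs. These steps
are brief. The difficulty of their proof lies in two further components, and
our contribution is a short replacement for each.

The first is a comparison with an auxiliary unbiased bit
\cite[Section~3.1]{KS}. It rests on the concavity of an implicitly defined
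function and on separately proved inequalities for biased binary channels. We
need none of this. We draw the parameter of the scalar inequality at random,
from the size-biased law of a posterior mean, and the comparison becomes an
instance of Chebyshev's association inequality (Lemma~\ref{lem:bias}).

The second is the proof of the three-bit lemma \cite[Section~3.3]{KS}. There
the inequality is expanded in powers of the squared correlation, and each
coefficient, a convolution of tails of the entropy series, is shown to be
positive. This takes a rescaling comparison between tail integrals,
third-order moment estimates, and the analysis of a further transcendental
function. We start from the same tails and the same integral formula for them,
but show that they all obey one bound, which involves neither the noise nor
the index (Lemma~\ref{lem:tail}). A second use of Chebyshev's inequality then
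disposes of the convolution.

Everything we use is proved below, including the steps taken from \cite{KS}.

\subsection{The local inequality}\label{sec:local}

From now on entropy and information are in natural units. A \emph{sign} is a
$\{-1,1\}$-valued random variable. A sign of mean $z$ has entropy
$h(z)=\ln2-C(z)$, where
\begin{equation}\label{eq:C}
 C(z)=\frac{1+z}2\ln(1+z)+\frac{1-z}2\ln(1-z)=\sum_{k\ge1}c_kz^{2k},
 \qquad c_k=\frac1{2k(2k-1)}.
\end{equation}
In particular $\sum_kc_k=\ln2$. Put $\rho=1-2p$ and $r=\rho^2$. A dictator has
information $C(\rho)=(1-H_2(p))\ln2$, which is the equality assertion of
Theorem~\ref{thm:ck}. The inequality is trivial when $r=0$, because $Y$ is
then independent of $X$, and when $r=1$, because $H(g(X))\le\ln2$. We
therefore assume $0<r<1$.

\paragraph{The candidate.}
Define
\begin{equation}\label{eq:Gamma}
 \Gamma(z)=rC(z)-C(\rho z)=\sum_{k\ge2}c_k(r-r^k)z^{2k}\ge0,
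 \qquad \gamma=\Gamma(1)=r\ln2-C(\rho).
\end{equation}
The upper bound of \cite{KS} for a function of mean $m$ is
\[
 B(m)=r\,h(m)-\gamma(1-m^2).
\]
The induction step is the following statement, in which the cube plays no
role.

\begin{theorem}[Local inequality]\label{thm:local}
Let $U$ be a sign, let $X_0$ be a uniform sign, and let $W$ be a finitely
valued random variable independent of $X_0$. Let $Y_0$ be $X_0$ flipped with
probability $p$, independently of $(U,X_0,W)$. Put $m=\E U$ and
$\delta=\E[UX_0]$, and suppose that $|\delta|\le1/2$. If
\begin{equation}\label{eq:hyp}
 I(U;W\mid X_0)\le\frac{B(m+\delta)+B(m-\delta)}2,
\end{equation}
then $I(U;W,Y_0)\le B(m)$.
\end{theorem}

\paragraph{From the local inequality to Theorem~\ref{thm:ck}.}
Let $U=2g(X)-1$ and $m=\E U$. We show by induction on $n$ that
\begin{equation}\label{eq:strong}
 I(U;Y)\le B(m).
\end{equation}
For $n=1$, either $U$ is constant and both sides vanish, or $U=\pm X_1$ and
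both sides equal $C(\rho)$. For $n\ge2$, a suitable choice of signs gives
\[
 |\E[UX_1]|+|\E[UX_2]|=\E[U(\pm X_1\pm X_2)]\le\E|X_1+X_2|=1.
\]
Hence $\delta=\E[UX_i]$ satisfies $|\delta|\le1/2$ for some $i$. Take
$(X_0,Y_0)=(X_i,Y_i)$ and $W=(Y_j)_{j\ne i}$. Given $X_i=\pm1$, the sign $U$
is a function of the other $n-1$ coordinates and has mean $m\pm\delta$. The
induction hypothesis thus gives \eqref{eq:hyp}, and Theorem~\ref{thm:local}
gives \eqref{eq:strong}.

Finally, $C(z)\ge z^2/2$ implies $\gamma\le r(\ln2-\frac12)\le r/2$, and so
\[
 B(m)=C(\rho)-rC(m)+\gamma m^2\le C(\rho).
\]
This proves Theorem~\ref{thm:ck}.

\subsection{Outline of the proof of the local inequality}

We bound the gap $G=B(m)-I(U;W,Y_0)$ from below in two ways. Both bounds
involve a number $s\ge0$ that measures how much $W$ reveals about $U$, and a
random variable $T\in(0,1]$; these are defined in Section~\ref{sec:notation}.
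Section~\ref{sec:bounds} proves the bounds. One uses \eqref{eq:hyp} and
increases with $s$, and the other is direct and decreases with $s$.
Eliminating $s$ leaves the expectation of an explicit function of $T$.
Section~\ref{sec:scalar} shows that this function is nonnegative, and
Section~\ref{sec:assembly} concludes.

\section{Notation and the size-biased posterior}\label{sec:notation}

We work in the setting of Theorem~\ref{thm:local}. If $\delta=0$, then $U$ and
$X_0$ are independent, and data processing gives
$I(U;W,Y_0)\le I(U;W,X_0)=I(U;W\mid X_0)\le B(m)$. So assume $\delta\ne0$.
Put
\[
 a=\E[U\mid W],\qquad d=\E[UX_0\mid W],\qquad
 Z=\E[X_0\mid U,W],\qquad Z_0=\E[X_0\mid U].
\]
Each of $X_0$ and $Y_0$ is uniform given $W$, and $\E[Y_0\mid U,W]=\rho Z$.
Therefore
\begin{equation}\label{eq:info}
 I(U;X_0\mid W)=\E C(Z),\qquad I(U;Y_0\mid W)=\E C(\rho Z),\qquad
 I(U;X_0)=\E C(Z_0).
\end{equation}
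With $A=I(U;W)$, the chain rule gives
\begin{equation}\label{eq:gap}
 G=B(m)-A-\E C(\rho Z).
\end{equation}

For $u=\pm1$ we have $\Pr(U=u\mid W)=(1+ua)/2$ and
$\E[X_0\mathbf 1_{U=u}\mid W]=ud/2$. Thus $|d|\le1-|a|$ and $Z=Ud/(1+Ua)$.
Likewise $Z_0=U\delta/(1+Um)$. Summing over the two values of $U$, and reading
$0/0$ as $0$, we obtain
\[
 \E|Z|=\E|d|,\qquad \E Z^2=\E\frac{d^2}{1-a^2},\qquad
 \E Z_0^2=\frac{\delta^2}{1-m^2}.
\]
Write
\[
 D=\E|Z|,\qquad V=\E[1-a^2],\qquad \sigma=1-m^2,\qquad
 s=\frac1V-\frac1\sigma.
\]
Since $\E d=\delta$, the triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:cs}
 0<\delta^2\le D^2\le V\,\E Z^2.
\end{equation}
In particular $V>0$. Also $\sigma-V=\E(a-m)^2\ge0$, so $s\ge0$.

Let $T\in(0,1]$ have the \emph{size-biased} law of $|Z|$, that is,
$\Pr(T=t)=t\Pr(|Z|=t)/D$. For every even function $F$ with $F(0)=0$,
\begin{equation}\label{eq:bias}
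 \E F(Z)=D\,\E\frac{F(T)}T.
\end{equation}

We shall twice use Chebyshev's association inequality: if $F_1$ and $F_2$ are
both nondecreasing or both nonincreasing, then
$\E F_1(R)\,\E F_2(R)\le\E[F_1(R)F_2(R)]$ for a real random variable $R$. It
follows by expanding $\E[(F_1(R)-F_1(R'))(F_2(R)-F_2(R'))]\ge0$, where $R'$ is
an independent copy of $R$.

\section{Lower bounds for the gap}\label{sec:bounds}

\begin{lemma}[Comparison by size-biasing]\label{lem:bias}
We have
\[
 \E\Gamma(Z)\ge2\delta^2\,\E\frac{\Gamma(T)}T,
 \qquad \E C(\rho Z)\le V\,\E C(\rho T).
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:bias}, because $\Gamma\ge0$ and
$D\ge|\delta|\ge2\delta^2$. Next, \eqref{eq:bias} gives $\E Z^2=D\,\E T$, so
$D\le V\,\E T$ by \eqref{eq:cs}. The function $C(\rho t)/t$ increases with $t$
by \eqref{eq:C}. Chebyshev's inequality now yields
\[
 \E C(\rho Z)=D\,\E\frac{C(\rho T)}T
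 \le V\,\E T\;\E\frac{C(\rho T)}T\le V\,\E C(\rho T).\qedhere
\]
\end{proof}

The next two bounds are the counterparts of those in
\cite[Section~3.2]{KS}, with $T$ in place of the comparison bit.

\begin{proposition}[Two lower bounds]\label{prop:bounds}
Under the hypotheses of Theorem~\ref{thm:local}, with $\delta\ne0$,
\begin{align}
 \frac G{\delta^2}&\ge\frac{1-r}2\,s-\E\Bigl[\gamma-\frac{2\Gamma(T)}T\Bigr],
 \label{eq:first}\\
 \frac GV&\ge\E\bigl[C(\rho)-C(\rho T)\bigr]-(1-r+\gamma)\,s.
 \label{eq:second}
\end{align}
\end{proposition}

\begin{proof}
By the chain rule and \eqref{eq:info}, the left side of \eqref{eq:hyp} is
$A+\E C(Z)-\E C(Z_0)$. The average of $h(m\pm\delta)$ is
$H(U\mid X_0)=h(m)-\E C(Z_0)$, so the right side is
$B(m)-r\,\E C(Z_0)+\gamma\delta^2$. Together with \eqref{eq:gap}, this gives
\[
 G\ge(1-r)\bigl(\E C(Z)-\E C(Z_0)\bigr)+\E\Gamma(Z)-\gamma\delta^2.
\]
The function $C(z)-z^2/2$ is convex and $Z_0=\E[Z\mid U]$. By Jensen's
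inequality and \eqref{eq:cs},
\[
 \E C(Z)-\E C(Z_0)\ge\tfrac12\bigl(\E Z^2-\E Z_0^2\bigr)\ge\tfrac12\delta^2s.
\]
Lemma~\ref{lem:bias} now gives \eqref{eq:first}.

For \eqref{eq:second} we use three estimates. Since $C(z)\le z^2\ln2$, we have
$h(m)=A+\E h(a)\ge A+V\ln2$. Since $\ln x\le x-1$,
\[
 A=\E\sum_{u=\pm1}\frac{1+ua}2\ln\frac{1+ua}{1+um}
 \le\frac{\E(a-m)^2}\sigma=Vs.
\]
Lastly, $\sigma=V+\sigma Vs\le V(1+s)$. Inserting these estimates and
Lemma~\ref{lem:bias} in \eqref{eq:gap} gives
\begin{align*}
 G&\ge rV\ln2-(1-r)A-\gamma\sigma-V\,\E C(\rho T)\\
  &\ge V\bigl[r\ln2-\gamma-\E C(\rho T)-(1-r+\gamma)s\bigr].
\end{align*}
This is \eqref{eq:second}, because $r\ln2-\gamma=C(\rho)$.
\end{proof}

\section{The scalar inequality}\label{sec:scalar}

For an integer $j\ge1$ and $0\le t\le1$, put
\[
 \xi_j(t)=\sum_{k>j}c_k\bigl(1-2t^{2k-1}\bigr).
\]
Since $c_k=\frac4{16k^2-8k}\le\frac1{4k-3}-\frac1{4k+1}$, we have
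\begin{equation}\label{eq:trivial}
 \xi_j(t)\le\xi_j(0)\le\frac1{4j+1}.
\end{equation}

\begin{lemma}[Uniform tail bound]\label{lem:tail}
For all $j\ge1$ and $0\le t\le1$, we have $\xi_j(t)\le(1-t^2)/4$.
\end{lemma}

\begin{proof}
\emph{Proof outline.} The largest tail starts at the first nonnegative term.
If that term has index $2$, we truncate the series. Otherwise we write the
tail as an integral and apply the trapezoidal rule.

At $t=1$ every term is negative, so let $t<1$. Let $K\ge2$ be the least
integer for which $\theta=2t^{2K-1}\le1$. The terms with $2\le k<K$ are
negative and the later ones are nonnegative. Hence $\xi_j(t)\le\xi_{K-1}(t)$
for every $j\ge1$, and it suffices to bound $\xi_{K-1}(t)$.

\smallskip\noindent\emph{The case $K=2$.}
Since $\sum_{k\ge2}c_k=\ln2-\frac12<\frac7{36}$, we have
$\xi_1(t)<\frac7{36}-\frac{t^3}6-\frac{t^5}{15}$. Thus
\[
 \frac{1-t^2}4-\xi_1(t)>\frac{2-t^2(11-10t)}{60}+\frac{1-3t^2(1-t^3)}{45}.
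\]
Both fractions are positive. Indeed, $t^2(11-10t)$ is largest at $t=11/15$,
where it equals $1331/675<2$, and $t^2(1-t^3)$ is largest at $t^3=2/5$, where
its cube equals $108/3125<1/27$.

\smallskip\noindent\emph{The case $K\ge3$.}
Minimality of $K$ gives $t^3>1/2$ and $\theta>t^2$. Sum the identities
$c_k=\int_0^1x^{2k-2}(1-x)\,dx$ and
$c_kt^{2k-1}=\int_0^tx^{2k-2}(1-x/t)\,dx$ over $k>K$, and substitute $y=x^2$.
The result is
\[
 \xi_K(t)=\int_0^1w\beta\,dy,\qquad
 w=\frac{x^{2K-1}}{2(1+x)},\qquad
 \beta=1-\frac{2\max\{t-x,0\}}{t(1-x)}.
\]
Put $x_0=t/(2-t)>1/3$. The factor $\beta$ is negative for $x<x_0$, rises from
$0$ to $1$ on $x_0\le x\le t$, and equals $1$ afterwards. The derivatives
\[
 \frac{dw}{dy}=\frac{(2K-1)x^{2K-3}+(2K-2)x^{2K-2}}{4(1+x)^2},
 \qquad
 \frac{d\beta}{dy}=\frac{1-t}{t\,x(1-x)^2}\quad(x_0<x<t)
\]
are positive and increasing, because $x/(1+x)$ increases and $x(1-x)^2$
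decreases for $x>1/3$. Hence $w\beta$ is convex in $y$ on each of the
intervals $[x_0^2,t^2]$ and $[t^2,1]$. Its values at $y=x_0^2$, $t^2$, $1$ are
$0$, $\theta/(4+4t)$, $1/4$. Discarding the range $y<x_0^2$ and applying the
trapezoidal upper bound on the two intervals, we get
\[
 \xi_K(t)\le\frac{1-t^2}8+\frac{\theta(1-x_0^2)}{8(1+t)},
 \qquad\text{where}\quad 1-x_0^2=\frac{4(1-t)}{(2-t)^2}.
\]
Adding the term $c_K(1-\theta)$ gives
\[
 \xi_{K-1}(t)\le\frac{1-t^2}8\bigl(1+\theta P+(1-\theta)Q\bigr),
 \qquad P=\frac4{(2+t-t^2)^2},\quad Q=\frac{8c_K}{1-t^2}.
\]
It remains to show that $\theta P+(1-\theta)Q\le1$. Clearly $P\le1$.
Bernoulli's inequality gives $\frac12\ge t^{2K-1}\ge1-(K-\frac12)(1-t^2)$, so
$Q\le8c_K(2K-1)=4/K$. This settles $K\ge4$. If $K=3$, then
$t^5\le\frac12<t^3$, so $t<\frac78$ and $\theta>t^2>\frac35$. Consequently
$P<(\frac{128}{135})^2<\frac9{10}$ and $Q<\frac{256}{225}<\frac{23}{20}$, and
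$\theta P+(1-\theta)Q<(23-5\theta)/20<1$.
\end{proof}

We can now prove the three-bit inequality of \cite{KS}.

\begin{proposition}[Scalar inequality]\label{prop:scalar}
For $0<t\le1$,
\[
 \gamma-\frac{2\Gamma(t)}t\le\lambda\bigl(C(\rho)-C(\rho t)\bigr),
 \qquad\text{where}\quad\lambda=\frac{1-r}{2(1-r+\gamma)}.
\]
\end{proposition}

\begin{proof}
Let $N$ be geometric, with $\Pr(N=k)=(1-r)r^{k-1}$ for $k\ge1$, and put
$\mu_k=\min\{1-t^2,1/k\}$. Insert $r-r^k=(1-r)\sum_{j=1}^{k-1}r^j$ in
\eqref{eq:Gamma} and exchange the absolutely convergent sums. By
\eqref{eq:trivial} and Lemma~\ref{lem:tail},
\[
 \gamma-\frac{2\Gamma(t)}t=r\,\E\xi_N(t)\le\frac r4\,\E\mu_N,
 \qquad
 1-r+\gamma=(1-r)\Bigl(1+\sum_{j\ge1}r^j\xi_j(0)\Bigr)\le\E\frac1{4N-3}.
\]
Both $\mu_k$ and $1/(4k-3)$ are nonnegative and nonincreasing in $k$, so
Chebyshev's inequality gives
\begin{equation}\label{eq:decoupled}
 (1-r+\gamma)\Bigl(\gamma-\frac{2\Gamma(t)}t\Bigr)
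 \le\frac r4\,\E\frac{\mu_N}{4N-3}.
\end{equation}
For every $k\ge1$,
\[
 1-t^{2k}\ge1-(1-\mu_k)^k\ge k\mu_k-\binom k2\mu_k^2
 \ge\frac{k+1}2\,\mu_k\ge\frac{k(2k-1)}{4k-3}\,\mu_k.
\]
That is, $\mu_k/(4k-3)\le2c_k(1-t^{2k})$. The right side of
\eqref{eq:decoupled} is therefore at most
\[
 \frac{1-r}2\sum_{k\ge1}c_kr^k(1-t^{2k})
 =\frac{1-r}2\bigl(C(\rho)-C(\rho t)\bigr).\qedhere
\]
\end{proof}

\section{Assembly of the local inequality}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The case $\delta=0$ was treated in Section~\ref{sec:notation}. For
$\delta\ne0$, add $\lambda$ times \eqref{eq:second} to \eqref{eq:first}. The
terms in $s$ cancel, leaving
\[
 \Bigl(\frac1{\delta^2}+\frac\lambda V\Bigr)G
 \ge\E\Bigl[\lambda\bigl(C(\rho)-C(\rho T)\bigr)
 -\gamma+\frac{2\Gamma(T)}T\Bigr].
\]
By Proposition~\ref{prop:scalar}, the expression in brackets is nonnegative
for every value of $T$. Hence $G\ge0$.
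\end{proof}

With the induction of Section~\ref{sec:local}, the proof of
Theorem~\ref{thm:ck} is complete.

\end{document}
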